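\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\subseteq}

\title{Graham's rearrangement problem for multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graham's rearrangement conjecture asks for an ordering of a given set of non-zero residues modulo a prime $p$ whose partial sums are distinct. It is now known for all sufficiently large sets. We show that the elements need not be distinct: for an absolute constant $C$, such an ordering exists for every multiset of $n$ non-zero residues with $C\le n\le p$ in which no residue occurs more than $n/(\log n)^C$ times. The upper bound on $n$ is best possible, and the bound on the multiplicities is best possible up to the logarithmic factor.
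\end{abstract}

\section{Introduction}

Let $S$ be a multiset of $n$ elements of an abelian group. An ordering $s_1,\dots,s_n$ of $S$ is \emph{valid} if no two of the partial sums $s_1+\dots+s_i$, $1\le i\le n$, are equal. In 1971, Graham \cite{G} raised the following conjecture about sets.

\begin{conj}\label{conj}
For a prime $p$, every set $S\su\Z_p\setminus\{0\}$ has a valid ordering.
\end{conj}

Kravitz \cite{Kr} and Bedert and Kravitz \cite{BK} proved this for small sets. M\"uyesser and Pokrovskiy \cite{MP} and Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM} proved it for large sets. Pham and Sauermann \cite{PS} treated the range $C_\alpha\le|S|\le p^{1-\alpha}$ for every $\alpha\in(0,1)$, which completed the proof for large $p$. The statement has since been extended to all sufficiently large sets in finite abelian groups by Kuang and Wang \cite{KW1} and by Nguyen, Tran and Vu \cite{NTV}, and in arbitrary finite groups by Kuang and Wang \cite{KW2}. All these results concern sets. For multisets, Costa \cite{Co} studied the weaker requirement that partial sums with nearby indices be distinct.

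We show that in $\Z_p$ an almost linear number of repetitions can be allowed, over the whole range of sizes.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $p$ be a prime, and let $S$ be a multiset of $n$ elements of $\Z_p\setminus\{0\}$, where $C\le n\le p$. If no element occurs more than $n/(\log n)^C$ times, then $S$ has a valid ordering. If moreover $n<p$ and the sum of $S$ is non-zero, then all partial sums can also be made non-zero.
\end{thm}

The case of multiplicity one contains the main theorem of \cite{PS}, and our proof uses none of the results above. The condition $n\le p$ is clearly necessary. The bound on the multiplicities cannot be raised to $n/4$. To see this, take $k\ge2$ copies of each of $1,-1,2,-2$. A valid ordering would give a closed walk in $\Z$ through $4k$ distinct points. Such a walk has total length at least $2(4k-1)$, whereas the steps have total length $6k$.

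For $n=p$, Hall \cite{H} proved that every zero-sum multiset is the multiset of displacements $\tau(v)-v$ of some permutation $\tau$ of $\Z_p$. Under the hypotheses of Theorem \ref{thm:main}, one can take $\tau$ to be a single cycle. Buratti's problem (see \cite{HR}) is an undirected relative of the case $n=p-1$, in which the sign of each element may be chosen freely. We have no such freedom here.

Theorem \ref{thm:main} follows from two results about zero-sum multisets. In both, $S$ consists of $n$ elements of $\Z_p\setminus\{0\}$ with sum zero, and $m$ is the largest multiplicity.

\begin{thm}\label{thm:short}
There is a constant $A\ge2$ such that $S$ has a valid ordering whenever $n\ge A$, $p\ge n(\log n)^A$ and $m\le n/(\log n)^A$.
\end{thm}

\begin{thm}\label{thm:long}
For every $A\ge2$ there is $C_A$ such that $S$ has a valid ordering whenever $p\ge C_A$, $p/(\log p)^A\le n\le p$ and $m\le n/(\log p)^{C_A}$.
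\end{thm}

Together these give the zero-sum case of Theorem \ref{thm:main}. If $\Sigma(S)\ne0$ and $n<p$, adjoin $-\Sigma(S)$, take a valid ordering, and rotate it so that the new element comes last. The first $n$ partial sums are then distinct and non-zero. If $\Sigma(S)\neq 0$ and $n=p$, put an element different from $\Sigma(S)$ first, and apply the previous case to the rest. Increasing $C$ accounts for the changes in $n$ and $m$.

The difficulty caused by repetitions is visible when $S$ consists of equally many copies of $\pm1,\dots,\pm K$, with $K$ a power of $\log n$. A uniformly random ordering then typically has only $O(K\sqrt n)$ different partial sums, so it is no starting point for the local repairs of \cite{PS}. The Cayley graph has diameter of order $p/K$, so it also lacks the expansion used in \cite{BBKMM}.

For Theorem \ref{thm:short} we keep two ideas of \cite{PS}, joint anticoncentration of several partial sums and local swaps, but we use a random ordering with much larger fluctuations. For Theorem \ref{thm:long} we use absorption, as in \cite{MP,BBKMM}, together with Montgomery's robustly matchable graphs \cite{Mo}. Moments of the Fourier transform of $S$, which appear in other ways in \cite{KW2,NTV}, give a bounded number of residues that have many short representations by elements of $S$. These residues turn $\Z_p$ into a grid of cells, and our absorber transports errors along this grid. It can only carry a small flow, so the remaining elements must be placed with very low discrepancy. We do this by rounding an exact fractional solution.

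We expect Theorem \ref{thm:main} to hold with multiplicities up to $cn$ for some absolute $c>0$, but we do not prove this. Our constant $C$ is very large, and we do not settle Conjecture \ref{conj} for the finitely many remaining primes.

\paragraph{Notation.} The sum of $S$ is $\Sigma(S)$, and $\log$ is the natural logarithm. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$. For a set $X$ of vertices in a graph, $\partial X$ is the number of edges leaving $X$.

\paragraph{Organization.} Section \ref{sec:prelim} lists the tools we quote, and Section \ref{sec:short} proves Theorem \ref{thm:short}. The grid is constructed in Section \ref{sec:bridges} and the absorber in Section \ref{sec:absorber}. Section \ref{sec:long} completes the proof of Theorem \ref{thm:long}.

\section{Preliminaries}\label{sec:prelim}

We use the Lov\'asz local lemma with weight $2\PP[E]$ on each bad event $E$. The statement about conditional expectations below is from \cite{HSS}, and the version for bijections is from \cite{LS}.

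\begin{fact}\label{fact:lll}
\textup{(a)} Consider finitely many independent variables, and bad events each determined by at most $k$ of them. Suppose that the bad events involving any one variable have total probability at most $1/(8k)$. Then with positive probability no bad event occurs. Conditioning on this increases the expectation of a non-negative function of at most $jk$ variables by a factor of at most $2^j$.

\textup{(b)} Consider a uniformly random bijection between two finite sets, and bad events each prescribing its values at no more than $k$ points. If the bad events involving any one point of the domain or range have total probability at most $1/(8k)$, then some bijection avoids them all.
\end{fact}

\begin{fact}\label{fact:conc}
Let $Z=\sum_vZ_v$, where $0\le Z_v\le1$ and the indices are divided into $c\le p$ classes. Each of the following holds with probability at least $1-p^{-10}$.

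\textup{(a)} If the variables in each class are independent and $0<\delta<1$, then $Z=(1\pm\delta)\E Z+O(c\delta^{-1}\log p)$.

\textup{(b)} If $\E\prod_{v\in J}Z_v\le\prod_{v\in J}2z_v$ for every subset $J$ of a class, then $Z=O(\sum_vz_v+c\log p)$.
\end{fact}
\begin{proof}
Treat each class separately. For (a), use the Chernoff bound. For (b), the inequality $2^{Z_v}\le1+Z_v$ gives $\E\,2^{\sum Z_v}\le\exp(2\sum z_v)$, and we apply Markov's inequality.
\end{proof}

Banaszczyk \cite{Ba} proved that vectors of Euclidean norm at most $1$ in $\mathbb R^d$, $d\ge2$, can be given signs so that every coordinate of their sum is $O(\sqrt{\log d})$. The halving argument of \cite{LSV} turns this into a rounding statement.

\begin{fact}\label{fact:round}
Let $V_i$ be finitely many finitely supported random vectors in the unit ball of $\mathbb R^d$. One can choose a value $v_i$ of each $V_i$ so that $\|\sum v_i-\sum\E V_i\|_\infty=O(\sqrt{\log d})$.
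\end{fact}
\begin{proof}
Up to an arbitrarily small error, each $V_i$ is uniform on a list of $2^h$ of its values. Pair the entries of each list, apply Banaszczyk's theorem to the differences of all the pairs, and use the signs to keep one entry from each pair. This changes $\sum\E V_i$ by $O(2^{-h}\sqrt{\log d})$ in each coordinate. Repeat until $h=0$.
\end{proof}

Next is a case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. Their theorem has no additive error and applies when $\omega(E)\ge\Delta^{1.1}$. For a smaller function, apply it to a majorant of total weight $\Delta^{1.1}$.

\begin{fact}\label{fact:nibble}
Let $\varepsilon=1/4500$ and let $\Delta$ be large. Consider a $3$-uniform hypergraph with edge set $E$, degrees at most $\Delta$, codegrees at most $\Delta^{0.9}$, and $\Delta^{1.1}\le|E|\le\exp(\Delta^{\varepsilon^2})$. Given at most $\exp(\Delta^{\varepsilon^2})$ functions $\omega:E\to[0,1]$, there is a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm\Delta^{-\varepsilon})\omega(E)/\Delta+O(\Delta^{0.1})$ for all of them.
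\end{fact}

\begin{fact}[{\cite[Lemma 10.7]{Mo}}]\label{fact:robust}
For large $h$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\sqcup Z$, where $|X|=3h$ and $|Y|=|Z|=2h$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $Z'\su Z$ of size $h$.
\end{fact}

The last fact combines the max-flow min-cut theorem with a result of Bollob\'as \cite{Bo}.

\begin{fact}\label{fact:flow}
Suppose that integers $z_v$ on the vertices of a graph satisfy $|\sum_{v\in X}z_v|\le c\,\partial X$ for every $X$. Then there is an integer flow of size at most $\lceil c\rceil$ on each edge whose net outflow at each $v$ is $z_v$. Moreover, on every sufficiently large vertex set there is a $10$-regular graph with $\partial X\ge\min(|X|,|X^c|)$ for every $X$.
\end{fact}

\section{Short multisets via anticoncentration}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{thm:short}]
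Put $L=\log n$, $w=\lceil10\log_2L\rceil$ and $N=\lfloor n/6\rfloor$. Arrange the positions $1,\dots,n$ in a circle. The \emph{far pairs} are $\{3i,3i+3N\}$ for $1\le i\le N$. Each has one position in each of the \emph{halves} $[1,3N]$ and $[3N+1,6N]$. The \emph{near pairs} are $\{3i+1,3(i+w)+2\}$ for $0\le i<2N$, with $i+w$ reduced modulo $2N$. All these pairs are disjoint. We choose an initial ordering, then swap the entries of some far pairs, and finally swap the entries of some near pairs.

\emph{The initial ordering.} Call a set of positions \emph{local} if it consists of $10w$ consecutive positions and their partners in far pairs. We choose the ordering so that no non-trivial $\{0,\pm1\}$-combination of the entries in a local set vanishes. To do so, assign the $n$ elements, regarded as distinguishable, to the positions at random. Each position occurs in $L^{O(1)}$ combinations. A combination with one term never vanishes. Any other vanishes with probability at most $2m/n$, even given one of its entries. Split these events according to the entries involved. The resulting bad events involving a given position, or a given element, have total probability $L^{O(1)}m/n$. So Fact \ref{fact:lll}(b) applies if $A$ is large.

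Let $y_i$ be the $i$-th partial sum after the far swaps. Up to a common translation of all partial sums, a near swap adds the difference of its two entries to the partial sums along the short arc between its positions. Each index lies on $w$ or $w+1$ such arcs. Hence swapping each near pair independently with probability $1/2$ replaces $y_i$ by $y_i+\xi_i$, where $\xi_i$ is uniform on a set $\Omega_i$ with $2^w\le|\Omega_i|\le2^{w+1}$. The sets $\Omega_i$ do not depend on the far swaps.

\emph{The far swaps.} We choose these so that
\begin{equation}\label{eq:load}
|\{i:z\in y_i+\Omega_i\}|=O(L^3)\qquad\text{for every }z\in\Z_p.
\end{equation}
Divide the far pairs into packets of $3w$ consecutive pairs. Let $J=\lceil\log_2n\rceil$, and give the packets the classes $0,\dots,J-1$ periodically. Divide the packets of class $j$ into groups of $2^j$ successive ones, ignoring incomplete packets and groups. Swaps within a packet change the sum of its entries in either half in $2^{3w}$ different ways. By the Cauchy--Davenport theorem, a group of class $j$ allows at least $\min(p,2^{j+3w-1})$ different changes. Independently for each group, pick one of its possible changes uniformly and perform swaps realizing it.

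Put $t_0=30wJ$. An interval of $t\ge t_0$ positions in one half contains all the positions in that half of some group of class $j$, where $2^j>t/(2t_0)$. Given the choices of all other groups, its sum therefore takes any value with probability at most
\[
g(t)=\frac1p+\frac{4t_0}{2^{3w}t}.
\]
For large $A$, the sum $G=\sum_{t=t_0}^ng(t)$ satisfies $2^{w+1}G\le e^{-2}$.

Let $k=\lceil L\rceil$. If some $z$ lies in more than $2(k+1)t_0+5$ of the sets $y_i+\Omega_i$, then one half contains such indices $i_0<\dots<i_k$ with gaps at least $t_0$. The elements $z-y_{i_l}\in\Omega_{i_l}$ determine the sums over all $k$ gaps. Select a group inside each gap as above, and condition on all other groups. The $k$ sums become independent. Thus the probability that such a $z$ exists is at most $2n(2^{w+1})^{k+1}G^k\le2^{w+2}/n<1$, proving \eqref{eq:load}.

\emph{The near swaps.} Fix the far swaps and perform the near swaps at random. If $i\ne j$ have circular distance at most $3w+6$, then the difference of the resulting partial sums is, up to sign, a non-empty sum of initial entries from a local set. So it is non-zero. For all other $j$, the variables $\xi_i$ and $\xi_j$ are independent, and \eqref{eq:load} gives
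\[
\sum_j\PP[y_i+\xi_i=y_j+\xi_j]=O(L^32^{-w})=O(L^{-7}).
\]
Each swap affects $O(w)$ indices, and each collision depends on $O(w)$ swaps. By Fact \ref{fact:lll}(a), all collisions can be avoided.
\end{proof}

\section{Random bridges via Fourier analysis}\label{sec:bridges}

From now on we work in the setting of Theorem \ref{thm:long}, with $p$ large. Put
\[
L=\log p,\quad\lambda=\lceil L^A\rceil,\quad r=10^8,\quad q=\lambda^r,\quad\rho=\lambda^{-21},\quad\ell=\lambda^9,\quad\eta=\rho\ell=\lambda^{-12},\quad\delta=\lambda^{-70}.
\]
Implied constants may depend on $r$. The density $\sigma=n/p$ is at least $1/\lambda$, and we choose $C_A$ so that $m/n\le q^{-3}$.

Write $S=\{x_1,\dots,x_n\}$ and call the indices \emph{tokens}. In an expression in $\Z_p$, a token $i$ stands for its value $x_i$. Let $\mu$ be the distribution of the value of a uniformly random token, and let $\nu$ be the distribution of the difference of two independent ones. Define
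\[
\widehat\mu(\xi)=\sum_x\mu(x)e^{2\pi\mathrm i\xi x/p},\qquad M_j=\frac1p\sum_{\xi\in\Z_p}|\widehat\mu(\xi)|^j,\qquad\|g\|_k^2=1-\frac{\nu^{*k}(g)}{M_{2k}}.
\]
Fourier inversion gives $\|g\|_k^2=(2pM_{2k})^{-1}\sum_\xi|\widehat\mu(\xi)|^{2k}|1-e^{2\pi\mathrm i\xi g/p}|^2$. So $\|\cdot\|_k$ is symmetric and satisfies the triangle inequality.

For $\|g\|_k\le1/2$, a \emph{$k$-bridge to $g$} is a sequence $a_1,b_1,\dots,a_k,b_k$ of independent uniform tokens conditioned on $\sum_i(a_i-b_i)=g$. Its \emph{terms} are $a_1,-b_1,\dots,a_k,-b_k$.

\begin{lem}\label{lem:bridge}
Let $k\ge L$. Then $\E_{g\sim\nu}\|g\|_k^2\le L/k$. In any $k$-bridge:

\textup{(a)} two given entries equal two given tokens with probability $O(n^{-2})$;

\textup{(b)} the sum of any non-empty proper subset of the terms takes any given value with probability $O(q^{-3})$, and so does each $a_i+b_i$.
\end{lem}
\begin{proof}
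By H\"older's inequality $M_j$ is log-convex in $j$, and $1/p\le M_j\le1$. Therefore
\[
M_{2k}/M_{2k+2}\le M_{2k-2}/M_{2k}\le p^{1/k}\le e.
\]
In particular $\E_{g\sim\nu}\|g\|_k^2=1-M_{2k+2}/M_{2k}\le L/k$.

A signed sum of $j$ independent tokens takes any value with probability at most $M_j$, and a bridge is conditioned on an event of probability at least $\frac34M_{2k}$. So the probability in (a) is $O(n^{-2}M_{2k-2}/M_{2k})=O(n^{-2})$. Since $m/n\le q^{-3}$, this gives (b) for $a_i+b_i$, for one term, and for $2k-1$ terms. For $j$ terms with $2\le j\le2k-2$, log-convexity bounds the probability by
\[
O(M_jM_{2k-j}/M_{2k})=O(M_2M_{2k-2}/M_{2k})=O(M_2),
\]
and $M_2=\sum_x\mu(x)^2\le q^{-3}$.
\end{proof}

By averaging, fix $\theta\in\Z_p$ with $\E_{x\sim\mu}\|x-\theta\|_k^2\le3L/k$ for each $k\in\{\lambda,\lambda^6,\lambda^7\}$. Call a value or token $x$ \emph{good} if $\|x-\theta\|_{\lambda^7}\le1/4$, and \emph{excellent} if in addition $\|x-\theta\|_{\lambda^6}\le\lambda^{-2}$. The proportions of tokens that are not good and not excellent are $O(L\lambda^{-7})$ and $O(L\lambda^{-2})$. So with probability $1-O(L/\lambda)$ a $\lambda$-bridge has only excellent entries, and a $\lambda^6$-bridge has only good entries. \emph{We always condition bridges of these two lengths on these events.} Parts (a) and (b) of Lemma \ref{lem:bridge} remain true.

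At least half of the tokens are excellent and satisfy $\|x-\theta\|_\lambda\le1/2$. They give at least $q^3/2$ values of $x-\theta$. Among these values, choose $d_1,\dots,d_r$ greedily so that they satisfy no non-trivial linear relation with integer coefficients in $[-\lambda^2,\lambda^2]$. This is possible since each step excludes $O(q^2)$ values. Define
\[
\pi:\Z^r\to\Z_p,\qquad\pi(z)=z_1d_1+\dots+z_rd_r.
\]
As $p$ is prime, $\pi$ is onto. If $g$ has a preimage of length $O(\lambda)$, this preimage is unique, and we denote it by $[g]$. The set $B=\pi(\{0,\dots,\lambda-1\}^r)$ has size $q$.

Take a Minkowski-reduced basis $\beta_1,\dots,\beta_r$ of the lattice $\ker\pi$. Then $|\sum_st_s\beta_s|\asymp\sum_s|t_s||\beta_s|$ for all real $t_s$, and $|\beta_s|\ge\lambda^2$. Each $v\in\Z_p$ has a unique preimage
\[
\tilde v=\sum_s\chi_s(v)\beta_s\qquad\text{with }0\le\chi_s(v)<1,
\]
and each $\chi_s$ is additive modulo $1$. Put $N_s=\lfloor|\beta_s|/\lambda\rfloor$ and $N=\prod_sN_s$. Partition $\Z_p$ into $N$ \emph{cells} according to the indices $\lfloor N_s\chi_s(v)\rfloor\in\Z_{N_s}$. The cells form the vertices of a toroidal \emph{grid}, in which $Q$ is adjacent to $Q\pm e_s$ for each $s$.

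A cell corresponds to the integer points of a parallelepiped whose inradius and diameter are of order $\lambda$. Thus it has size $\asymp q$, and it is covered by $O(1)$ translates of $B$. Two points lie in cells at distance $O(1)$ exactly when their difference has a preimage of length $O(\lambda)$. Finally, we order the cells along a Hamilton path of the grid.

\section{The absorber}\label{sec:absorber}

A token $i$ can be placed as the directed edge from a \emph{tail} $t$ to the \emph{head} $t+x_i$. We denote this edge by $(i,t)$. Our task is to place all tokens so that they form a single directed cycle. The absorber consists of paths called \emph{arms}, which have one fixed end and one movable end, and paths of length two called \emph{switches}, whose ends are fixed. The movable end of an \emph{in-arm} is its last vertex, and that of an \emph{out-arm} is its first vertex. We describe a random construction, and then show that its parts can be made disjoint.

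\paragraph{The reservoir.} Put $h=(2r+1)\rho q$. In each cell $Q$ we take the following disjoint lists of points: $R_0(Q)$ and $R_1(Q)$ of size $\rho q$, a list $Y(Q)$ of size $2h$, and for each $s$ a \emph{buffer} of size $2\rho q$ belonging to the grid edge $\{Q,Q+e_s\}$. Let $R$ be the set of all these points, and let $R_0$ and $R_1$ be the unions of the $R_0(Q)$ and of the $R_1(Q)$. Let $Z(Q)$ consist of $R_0(Q)$, $R_1(Q)$ and the buffers of the $2r$ edges at $Q$, so that $|Z(Q)|=2h$.

Give each cell $3h$ in-arms, joined to $Y(Q)\cup Z(Q)$ by the graph of Fact \ref{fact:robust}. List all in-arms following the order of the cells. The \emph{targets} of an in-arm are the neighbors in these graphs of all in-arms at distance at most two from it in the list, itself included. There are at most $500$ of them, all within $O(1)$ cells. Split each buffer equally between its two cells, and match the in-arms of $Q$ to $Y(Q)$, $R_1(Q)$ and the buffer points given to $Q$. This gives each in-arm $j$ a \emph{default target} $c_j$. The out-arms are a second copy of this system, with the same targets and default targets.

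All of this refers only to places in the lists. We now fill the lists of each cell with uniformly random distinct points of that cell.

\paragraph{The arms.} Fix an integer $K=O(\lambda)$ such that $\|[u-c_j]\|_\infty\le K$ always holds for each target $u$ of each arm $j$. Put the $10$-regular graph of Fact \ref{fact:flow} on the set of all arms. For each ordered adjacent pair $(j,j')$ and each $s$, take $K$ independent $\lambda$-bridges to $d_s$, called \emph{registers} of direction $s$. By default, a register gives $b_1,\dots,b_\lambda$ to $j$ and $a_1,\dots,a_\lambda$ to $j'$. \emph{Exchanging} these two sequences adds $d_s$ to the sum of $j$ and subtracts $d_s$ from the sum of $j'$.

Read from its fixed end, an arm consists of its sequences from the registers of direction $1$, then of direction $2$, and so on, following the same pattern for all arms. After these comes an independent uniformly random good token, the \emph{tip}. We locate the fixed end so that, with no register exchanged, the movable end is $c_j$. This gives each vertex of the arm a default position.

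To move the end to a target $u$, we will exchange registers so that those of direction $s$ move it by $z_sd_s$, where $z=[u-c_j]$. An inner vertex of the arm is then displaced by
\begin{equation}\label{eq:site}
\pi(z_1,\dots,z_{s-1},t,0,\dots,0)+\epsilon g,\qquad |t|\le10K,\quad\epsilon\in\{0,1\},
\end{equation}
for some $s$. Here $g=\pm\sum_{i\le l}(a_i-b_i)$ is the displacement caused by exchanging the register inside which the vertex lies, and $g=0$ if the vertex is not strictly inside a register. The $O(\lambda)$ positions given by \eqref{eq:site}, over all $u,s,t,\epsilon$, are the \emph{sites} of this vertex. Coinciding sites of one vertex count as one site. The fixed end has a single site.

\paragraph{The wires.} Unused sites must be covered by something else. Every displacement in \eqref{eq:site} has $\|\cdot\|_{\lambda^6}=O(\lambda\cdot\lambda^{-2})$. So, with $k=\lambda^6$, we can join the default site $u_0$ of an inner vertex to each other site $u_k$ of that vertex by a \emph{wire}, as follows. Take a $k$-bridge to $u_k-u_0$, and define the \emph{nodes} $u_i=u_{i-1}+a_i-b_i$. The $i$-th switch of the wire is a path from $u_{i-1}-b_i$ to $u_{i-1}+a_i$ using the tokens $a_i,b_i$. Depending on their order, its middle vertex is $u_{i-1}$ or $u_i$.

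Regard each switch as an edge between its two possible middle vertices. Then the wires of one inner vertex form a tree. Whichever site the arm uses, the switches can cover all other nodes of this tree exactly once: each takes its node farther from that site.

The \emph{body} of an arm consists of its sites and of the nodes and switch ends of its wires. An arm has $O(\lambda^2)$ vertices, each with $O(\lambda)$ wires. So its body has $O(\ell)$ vertices and uses $O(\ell)$ tokens, all of them good. Call the absorber \emph{proper} if all body vertices are distinct and outside $R$, and no token is drawn twice.

\begin{lem}\label{lem:absorb}
In a proper absorber, choose a target $u_j$ for each arm $j$, and suppose that
\begin{equation}\label{eq:D}
D:=\sum_{\text{in-arms }j}[u_j-c_j]-\sum_{\text{out-arms }j}[u_j-c_j]
\end{equation}
is zero in $\Z^r$. Then the tokens of the absorber can be placed, each once, so that every arm $j$ has movable end $u_j$ and the arms and switches cover every body vertex exactly once.
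\end{lem}
\begin{proof}
In each coordinate, the signed summands of \eqref{eq:D} have sum zero and absolute value at most $K$. Fact \ref{fact:flow} gives a flow of size at most $K$ on each edge of the graph on the arms, and this tells us which registers to exchange. Each inner vertex of an arm then lies at one of its sites, and we set the switches accordingly.
\end{proof}

Let $F$ be the set of edges of a proper absorber in its default state, and let $U$ be their vertex set. Thus $U$ consists of the bodies and $R\setminus R_0$. Let $I$ be the set of unused tokens. Let $T$ be the set of points of $\Z_p$ that are not tails in $F$, and $H$ the set of those that are not heads. Then
\[
|F|=O(\eta p),\qquad|I|=n-|F|=(1-o(1))n,\qquad|T|=|H|=p-|F|,\qquad T\cap H=\Z_p\setminus U,
\]
and $R_1$ is disjoint from $T\cup H$. A \emph{test function} is a function $\varphi:\Z_p^2\to[0,1/q]$ with $\sum_u\varphi(u,y)\le1$ for every $y$.

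\begin{lem}\label{lem:embed}
Given at most $p^3$ test functions, there is a proper absorber such that:

\textup{(a)} $\sum_{(u,v)\in F}\varphi(u,v-u)=O(\eta)$ for each given $\varphi$, where $(u,v)$ runs over the tail--head pairs of $F$;

\textup{(b)} $|\{i\in I:v\pm x_i\in R_1\}|\asymp\rho n$ for each $v$ and each sign;

\textup{(c)} $|\{t\in v+B:t,t+x\in R_e\}|\asymp\rho^2q$ for each $v$, each $x\ne0$ and each $e\in\{0,1\}$.
\end{lem}
\begin{proof}
We first choose the reservoir. With high probability, each of $R_0,R_1,R$ can be coupled to lie between two binomial random subsets of $\Z_p$ of densities $\asymp\rho$. By Fact \ref{fact:conc}(a), with high probability (c) holds, and $v\pm x_i$ lies in $R_1$ for $\asymp\rho n$ tokens $i$ and in $R$ for $O(\rho n)$ tokens, for all $v$. For (c), we split the pairs $\{t,t+x\}$ into three matchings.

Given the reservoir, let $\Psi_j$ be either the expected contribution of arm $j$ and its wires to the sum in (a), or the expected number of its body vertices equal to a fixed point. In both cases $\Psi_j=O(\ell/q)$. In the second case this holds because changing the tip translates the whole body. We claim that with high probability
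\begin{equation}\label{eq:Psi}
\sum_j\Psi_j=O(\eta)
\end{equation}
for all the given test functions and all points.

Consider the in-arms, or the out-arms, with exactly $k\le500$ targets. For these, $\Psi_j=\Psi(c_j,z)$ for a common function $\Psi$, where $z$ lists the $k-1$ vectors $[u-c_j]$ of the other targets. Changing $c$ with $z$ fixed translates the construction, so $\sum_c\Psi(c,z)=O(\ell)$ for each $z$. Suppose for the moment that the targets are independent uniform points of their cells. Then $(c_j,z)$ takes each value with probability $O(q^{-k})$. There are $O(q^{k-1})$ possible $z$, and each $c$ is possible for $O(\rho q)$ arms. So the expectations of the $\Psi_j$ sum to $O(\rho\ell)$. Sampling without replacement increases probabilities by a factor $1+O(\rho)$ per point, and the arms split into $O(1)$ classes with disjoint targets. Fact \ref{fact:conc}(b) now gives \eqref{eq:Psi}. Fix a reservoir with all these properties.

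The remaining independent variables are the registers, the tips, and for each potential wire a table containing a bridge to each possible displacement. We claim that two body vertices, other than two sites of the same arm vertex, coincide with probability $O(q^{-3})$. There are three cases.
\begin{itemize}
\item If they belong to different arms, use the randomness of one tip.
\item Suppose that they belong to the same arm and one is a wire vertex other than $u_0,u_k$. It equals $u_0$ plus a non-empty proper subsum of the terms of the wire. Two such vertices of the same wire differ, up to sign, by another such subsum or by $a_i+b_i$. Condition on everything except this wire and apply Lemma \ref{lem:bridge}(b).
\item Otherwise they are sites of different vertices of one arm. Consider the register containing the step after the vertex nearer to the fixed end. Up to sign, it contributes a non-empty proper subsum of its terms to their difference. Apply Lemma \ref{lem:bridge}(b) to this register.
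\end{itemize}
Bodies of distinct non-adjacent arms are independent. So, by \eqref{eq:Psi}, the collisions involving one body vertex have total probability $O(\eta+\ell q^{-3})$. By the randomness of the tip, that vertex lies in $R$ with probability $O(\rho)$. By Lemma \ref{lem:bridge}(a), two given draws yield the same token with probability $O(1/n)$, so the repetitions involving one draw have total probability $O(\eta p/n)=O(\eta\lambda)$. Each variable affects $O(\ell)$ vertices and draws, and each bad event depends on $O(\lambda)$ variables. Since $\eta\lambda\cdot\ell\cdot\lambda=1/\lambda$, Fact \ref{fact:lll}(a) applies.

Condition on the absorber being proper. The edges of $F$ split into $O(\ell)$ classes, within each of which they depend on disjoint sets of variables. Facts \ref{fact:lll}(a) and \ref{fact:conc}(b) bound the sum in (a) by $O(\eta+\ell L/q)=O(\eta)$, with probability at least $1-p^{-10}$. In the same way, the absorber uses $O(\eta\lambda|J|+\ell L)$ tokens from a given set $J$. Taking $J=\{i:v\pm x_i\in R_1\}$ gives (b).
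\end{proof}

\section{Rearranging long multisets}\label{sec:long}

We first specify the test functions. For $u\in\Z_p$ and a good value $y$, define a random \emph{route} as follows. Choose independent uniform tokens $a,b$, a uniform good token $c$, and a $k$-bridge to $y-c$, where $k=\lambda^7$. Starting at $u+a-b$, take the steps $a_1,-b_1,\dots,a_k,-b_k,c$. These traverse edges $(i_l,t_l)$, $1\le l\le2k+1$, alternately forwards and backwards, and end at $u+y+a-b$. By Lemma \ref{lem:bridge}(a) and the independence of $a$, a small constant multiple of $n\,\PP[(i_l,t_l)=(i,t)]$ is a test function of $(u,y)$, if we set it to zero when $y$ is not good. We also use $\mu(\pm(u-v))$ and $\one_{v+B}(u)/q$, and the same functions with $u+y$ in place of $u$.

Fix an absorber given by Lemma \ref{lem:embed} for these functions. Then, for all $v,i,t,l$,
\begin{gather}
\PP_{a\in I}[v\pm a\in U]=O(\eta),\qquad|U\cap(v+B)|=O(\eta q),\label{eq:sparse}\\
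\sum_{(u,u+y)\in F}\PP[(i_l,t_l)=(i,t)\text{ in the route for }u,y]=O(\eta/n).\label{eq:routes}
\end{gather}
The next lemma places the remaining tokens.

\begin{lem}\label{lem:place}
There are edges $(i,t_i)$, $i\in I$, with distinct tails and distinct heads, and a set $V_0$ of $p-n$ points on none of these edges, with the following properties. Let $T^*$ consist of $V_0$ and the tails, and let $H^*$ consist of $V_0$ and the heads.

\textup{(a)} $T\setminus R_0\su T^*\su T\cup R_1$ and $H\setminus R_0\su H^*\su H\cup R_1$.

\textup{(b)} These edges, together with an edge from the start to the end of each switch, contain no directed cycle.

\textup{(c)} For each union $X$ of cells, $|T\cap X|-|T^*\cap X|$ and $|H\cap X|-|H^*\cap X|$ are $O(\rho^2q\,\partial X)$, where $\partial X$ is taken in the grid.

\textup{(d)} For each $s$, we have $\sum_v(\one_H-\one_{H^*}-\one_T+\one_{T^*})(v)\,\chi_s(v)=O(\rho^2qN/N_s)$.
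\end{lem}

Before proving the lemma, we use it to finish the argument.

\begin{proof}[Proof of Theorem \ref{thm:long}]
We build a cycle on $\Z_p\setminus V_0$. Let $A^{\rm in}=(H\cup R_1)\setminus H^*$ and $A^{\rm out}=(T\cup R_1)\setminus T^*$. These are the points of $R_0\cup R_1$ that need an in-arm and an out-arm, respectively. All points of the buffers and of the sets $Y(Q)$ need both.

We have $|A^{\rm in}\cap Q|-\rho q=|H\cap Q|-|H^*\cap Q|$. By Lemma \ref{lem:place}(c) and Fact \ref{fact:flow}, these numbers are the net outflows of an integer flow $f$ on the grid, of size $O(\rho^2q)$ on each edge. Give $Q$ exactly $\rho q-f(Q,Q')$ points of the buffer of $\{Q,Q'\}$, and give the rest to $Q'$. Together with $A^{\rm in}\cap Q$, each cell $Q$ receives exactly $h$ points of $Z(Q)$. By Fact \ref{fact:robust}, its in-arms can be matched to these points and $Y(Q)$. Do the same for the out-arms, and let $u_j$ be the target matched to arm $j$.

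We next make the vector $D$ of \eqref{eq:D} vanish. For an arm $j$ of the cell $Q$, we have $[u_j-c_j]=\tilde u_j-\tilde c_j$, with one correction: if $Q$ has $s$-th index $0$, then for a buffer point $u\in Q-e_s$ we must replace $\tilde u$ by $\tilde u-\beta_s$. The default targets cancel between in-arms and out-arms. So do the terms $\tilde u$ for points of the buffers and of the $Y(Q)$. Therefore
\[
D=\sum_{v\in A^{\rm in}}\tilde v-\sum_{v\in A^{\rm out}}\tilde v-\sum_s(f_s^{\rm in}-f_s^{\rm out})\beta_s,
\]
where $f^{\rm in}_s$ and $f_s^{\rm out}$ are the totals of the two flows over the $N/N_s$ edges going from $s$-th index $N_s-1$ to index $0$. By Lemma \ref{lem:place}(d), $D=\sum_sn_s\beta_s$ with $n_s=O(\rho^2qN/N_s)$. Moreover,
\[
\pi(D)=(\Sigma(H)-\Sigma(T))-(\Sigma(H^*)-\Sigma(T^*))=-\sum_{i\notin I}x_i-\sum_{i\in I}x_i=0,
\]
so the $n_s$ are integers. The grid has $N/N_s$ disjoint cycles in direction $s$. Adding a unit circulation along one of them to $f$ changes $D$ by $-\beta_s$. Distribute $n_s$ such circulations as evenly as possible, for each $s$. The flow still has size $O(\rho^2q)$ on each edge, and repeating the construction with this flow gives $D=0$.

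By Lemma \ref{lem:absorb}, all tokens now form disjoint directed cycles covering $\Z_p\setminus V_0$. By Lemma \ref{lem:place}(b), each cycle contains an arm. Swapping the targets of two in-arms on different cycles merges these cycles and does not change $D$. Go through the pairs $(1,2),(3,4),\dots$ in the list of in-arms, and then through $(2,3),(4,5),\dots$, swapping whenever the two arms are on different cycles. Each point moves at most two places in the list, so it remains a target of its arm, and Lemma \ref{lem:absorb} still applies. Now all in-arms lie on one cycle. Treat the out-arms in the same way. A point of $Y(Q)$ lies on arms of both kinds, so only one cycle remains. Its steps are a valid ordering of $S$.
\end{proof}

The proof of Lemma \ref{lem:place} starts from an exact fractional solution, in which $w_0$ represents the points to be omitted.

\begin{lem}\label{lem:frac}
There are probability distributions $w_i$ on $\Z_p$, $i\in I$, and a function $w_0\ge0$, such that for all $v$
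\[
w_0(v)+\sum_{i\in I}w_i(v)=\one_T(v),\qquad w_0(v)+\sum_{i\in I}w_i(v-x_i)=\one_H(v).
\]
The weight $w_i(t)$ is $(1\pm\frac12)/p$, $O(1/n)$ or $0$ according as none, one or both of $t,t+x_i$ lie in $U$. For $v\notin U$, we have $w_0(v)=(1\pm\frac12)(1-\sigma)$.
\end{lem}
\begin{proof}
Enlarge $I$ to $I^+$ by adding $p-n$ tokens of value $0$, so that $|I^+|=|T|=|H|$. The function $w_0$ will be the sum of their distributions. Call an edge $(i,t)$, $i\in I^+$, \emph{free} if neither end is in $U$. Start with weight $1/p$ on every free edge. For $u\in U\cap T$, spread weight $1$ evenly over the edges $(i,u)$ with $i\in I$ and head outside $U$. Do the corresponding thing for $u\in U\cap H$. Call this weighting $w^\circ$.

We want to meet all the constraints by changing the weight of each free edge by at most $1/(2p)$. For real functions $f_1,f_2$ on $\Z_p$ and $f_3$ on $I^+$, put $\Phi(i,t)=f_1(t)+f_2(t+x_i)+f_3(i)$. By the separating hyperplane theorem, it suffices to show that always
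\begin{equation}\label{eq:dual}
\sum_Tf_1+\sum_Hf_2+\sum_{I^+}f_3-\sum w^\circ\Phi\le\frac1{2p}\sum_{\rm free}|\Phi|.
\end{equation}
Neither side depends on the values of $f_1,f_2$ on $U$. For $u\in U$, choose $f_1(u)$ so that $\Phi$ has average zero over the edges with token in $I$, tail $u$ and head outside $U$. Choose $f_2(u)$ similarly. Then only free edges contribute to $\sum w^\circ\Phi$. Adding constants to $f_1,f_2$ and subtracting their sum from $f_3$, we may also assume $\sum_{\Z_p}f_1=\sum_{\Z_p}f_2=0$. Hence $f_3(i)=\frac1p\sum_t\Phi(i,t)$, and the left side of \eqref{eq:dual} equals
\begin{equation}\label{eq:two}
\frac1p\sum_{\text{not free}}\Phi-\sum_{(u,v)\in F}(f_1(u)+f_2(v)).
\end{equation}
Put $\Theta=\frac1p\sum_{i\in I^+}\sum_t|\Phi(i,t)|$. We show that both terms of \eqref{eq:two} are $o(\Theta)$, even with absolute values inside the sums. This implies \eqref{eq:dual}.

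Let $a,b,c$ be independent uniform tokens from $I$. Put $\alpha^+(u)=\E|\Phi(a,u)|$ and $\alpha^-(u)=\E|\Phi(a,u-a)|$. Each of these functions has sum $O(\lambda\Theta)$ over $\Z_p$. For $u\in U$, the choice of $f_1(u)$ and \eqref{eq:sparse} give $\alpha^+(u)\le2\E|\Phi(a,u)-\Phi(b,u)|$. The expression
\[
\Phi(a,u)-\Phi(c,u+a-c)+\Phi(b,u+a-c)
\]
is symmetric in $a$ and $b$. Therefore $\alpha^+(u)\le4\E[\alpha^-(u+a)+\alpha^+(u+a-c)]$. Summing with the help of \eqref{eq:sparse}, and arguing symmetrically for $\alpha^-$, we obtain
\begin{equation}\label{eq:alpha}
\sum_{u\in U}(\alpha^+(u)+\alpha^-(u))=O(\eta\lambda\Theta).
\end{equation}
This bounds the contribution of the non-free edges with tokens in $I$.

For $u,v\in U$, put $u'=u+a-b$ and $v'=v+a-b$. Then
\begin{equation}\label{eq:shift}
f_1(u)+f_2(v)-f_1(u')-f_2(v')=\Phi(a,u)-\Phi(b,u')+\Phi(b,v-b)-\Phi(a,v-b).
\end{equation}
The expected absolute value of the right side is at most $\alpha^+(u)+\E\alpha^-(u+a)+\alpha^-(v)+\E\alpha^+(v-b)$. By \eqref{eq:sparse} and \eqref{eq:alpha}, this sums to $O(\eta\lambda\Theta)$ both over $(u,v)\in F$ and over $u=v\in U$. For a token $i$ of value $0$ and $u=v$, the left side of \eqref{eq:shift} is $\Phi(i,u)-\Phi(i,u')$. Using \eqref{eq:sparse} once more, the non-free edges of these tokens also contribute $O(\eta\lambda\Theta)$.

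It remains to bound $\sum_{(u,v)\in F}\E|f_1(u')+f_2(v')|$. Take the route for $u$ and the good value $v-u$. It uses a token outside $I$ with probability $O(\lambda^7|F|/n)=o(1)$. Condition on this not happening. Then $a,b$ are independent and uniform in $I$, and \eqref{eq:routes} remains true. Telescoping along the route gives
\[
f_1(u')+f_2(v')=\sum_l(-1)^{l-1}\big(\Phi(i_l,t_l)-f_3(i_l)\big).
\]
Since $\sum_{i,t}|\Phi(i,t)-f_3(i)|\le2p\Theta$, the required sum is $O(\lambda^7\cdot(\eta/n)\cdot p\Theta)=O(\lambda^{-4}\Theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:place}]
We confine each token to a small window, place most tokens by a hypergraph matching, and place the rest using $R_1$. Every statement below about tails is also imposed for heads, with $W_i+x_i$ in place of $W_i$.

\emph{Step 1: windows.} For each $i\in I$, consider the random \emph{window} $W_i$ that equals a translate $W$ of $B$ with probability $w_i(W)/q$. By Lemma \ref{lem:frac} and \eqref{eq:sparse}, this probability is $\asymp1/p$. Let $w_i'$ be $w_i$ conditioned on $W_i$. Then $\E w_i'=w_i$ and $w_i'(t)=O(\lambda/q)$. By Lemma \ref{lem:embed}(c), the edges with both ends in $R_0$ have total $w_i'$-weight $\asymp\rho^2$.

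Define the \emph{carry} $\kappa_s(i,t)=\chi_s(t)+\chi_s(x_i)-\chi_s(t+x_i)\in\{0,1\}$. We can choose the windows so that the following hold.
\begin{itemize}
\item[(W1)] For each $v$, $\sum_iw_i'(v)=\one_T(v)-w_0(v)+O(\delta)$.
\item[(W2)] Each $v$ lies in $W_i$ for $O(q)$ tokens $i$. At most $q^{0.6}$ of them have any given value, and $\asymp\sigma\rho q$ of them satisfy $v+x_i\in R_1$.
\item[(W3)] For each dyadic interval $X$ in the order of the cells, $|\sum_i(w_i'(X)-w_i(X))|\le q^{0.6}$. For each $s$, $|\sum_{i,t}(w_i'(t)-w_i(t))\kappa_s(i,t)|\le q^{0.6}$.
\end{itemize}
Indeed, list the contributions of token $i$ to all these sums and counts in one vector, multiplying those for (W1) by $q/\lambda$. This vector has dimension $p^{O(1)}$ and has $O(q)$ non-zero entries, each $O(1)$. By Fact \ref{fact:round}, all totals can be brought within $O(\sqrt{qL})$ of their expectations. The expectations in (W2) are $O(q)$, $O(mq/p)=O(1)$ and, by Lemma \ref{lem:embed}(b), $\asymp\sigma\rho q$. Fix such windows. Note that each cell meets $O(q)$ of them, by (W2) and double counting.

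\emph{Step 2: a matching.} Omit each point $v$ independently with probability $\max(w_0(v)-\delta,0)$. Points of $U$ are never omitted. Let $\gamma_v$ be the probability that $v$ is retained. By Lemma \ref{lem:frac} and \eqref{eq:sparse}, $\gamma_v\ge1-w_0(v)\ge\sigma/3$. Also give each point an independent uniform \emph{level} in $\{1,\dots,1/\delta\}$, except that the two ends of a switch share one level.

Put $\Delta=q^{0.9}$. Consider each edge $(i,t)$ with $w_i'(t)>0$ whose ends are not both in $R_0$. If both ends are retained and the level of the head exceeds that of the tail by one, keep the edge independently with probability
\[
\frac{\Delta w_i'(t)}{\delta\gamma_t\gamma_{t+x_i}}\le1.
\]
The ends are not both in $U$, so their levels are independent, and the overall probability of keeping the edge is $(1-\delta)\Delta w_i'(t)$. The kept edges, viewed as triples of token, tail and head, form a hypergraph on $I\sqcup T\sqcup H$ with codegrees at most $q^{0.6}$.

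A token has expected degree at most $\Delta$. Given that $v\in T$ is retained, and given its level, its expected degree is at most $\Delta\sum_iw_i'(v)/\gamma_v=(1+O(\lambda\delta))\Delta$, by (W1). In both cases the relevant edges split into $O(q^{0.6})$ independent classes. So by Fact \ref{fact:conc}(a), with high probability all degrees are at most $(1+O(\lambda\delta))\Delta$. The set of all edges splits into $O(q)$ independent classes, so the same fact also controls weighted edge counts. We now apply Fact \ref{fact:nibble}; by our choice of $r$, we have $\Delta^{-\varepsilon}\le\delta$ and $\exp(\Delta^{\varepsilon^2})\ge p^3$. We obtain a matching $\mathcal M$ with
\begin{equation}\label{eq:stat}
\sum_{(i,t)\in\mathcal M}\omega(i,t)=(1+O(\lambda\delta))\sideset{}{^*}\sum_{i,t}w_i'(t)\omega(i,t)+O(q^{0.2})
\end{equation}
for any $p^2$ prescribed functions $\omega$ with values in $[0,1]$. The star excludes edges with both ends in $R_0$. All the sets and functions used below are determined by the windows, and there are fewer than $p^2$ of them, so we may prescribe them here.

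Call $v\in T\setminus R_0$ an \emph{exposed tail} if it is retained but is not a tail in $\mathcal M$, and define exposed heads likewise. We have the following estimates.
\begin{itemize}
\item[(M1)] Up to an error $O(q^{0.2})$, the number of unmatched tokens in a prescribed set $J$ is $\asymp\rho^2|J|$.
\item[(M2)] For a prescribed $\psi:\Z_p\to[0,1]$, the exposed tails have total $\psi$-weight $O(\lambda\delta\sum_v\psi(v)+q^{0.2})$.
\end{itemize}
The first follows from \eqref{eq:stat}, since the star removes weight $\asymp\rho^2$ from each token and $\lambda\delta=o(\rho^2)$. For the second, both the retained points and the matched tails in $T\setminus R_0$ have weight $\sum_{v\in T\setminus R_0}\psi(v)\gamma_v$, up to the stated error. This follows from Fact \ref{fact:conc}(a) for the former, and from \eqref{eq:stat} and (W1) for the latter.

By rounding down the partial sums of $w_0(Q)$ along the order of the cells, choose integers $o_Q\ge0$ with sum $p-n$ such that $o_Q-w_0(Q)$ sums to at most $1$ in absolute value over every interval. We may also assume that the number of omitted points in each cell $Q$ lies between $o_Q-O(\delta q)$ and $o_Q$. Indeed, if $1-\sigma\le2\delta/3$, then $w_0\le\delta$ and no point is omitted. Otherwise $w_0\ge\delta/3$ outside $U$, so the expected number falls short of $w_0(Q)$ by $\asymp\delta q$, and the Chernoff bound applies.

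\emph{Step 3: the remaining tokens.} Make the following choices uniformly and independently.
\begin{itemize}
\item Each exposed tail $v$ chooses an unmatched token $i$ with $v\in W_i$ and $v+x_i\in R_1$. Exposed heads do the corresponding thing. By (W2) and (M1), there are $\asymp\sigma\rho^3q$ options.
\item Each unmatched token $i$ chooses a spare edge $(i,t)$ with $t\in W_i$ and both ends in $R_1$. By Lemma \ref{lem:embed}(c), there are $\asymp\rho^2q$ options.
\end{itemize}
A given token, or a given point $z\in R_1$, occurs in $O(\lambda\delta q)$ options of the first kind. This follows from (M2) with $\psi=\one_{W_i}$, and with $\psi(v)=q^{-0.6}|\{i:v\in W_i,\ v+x_i=z\}|$. By (W2) and (M1), $z$ occurs in $O(\rho^3q)$ options of the second kind. Now $\lambda\delta/(\sigma\rho^3)\le\lambda^{-5}$ and $\rho=o(1)$. So by Fact \ref{fact:lll}(a), we can arrange that no token is chosen twice and no point of $R_1$ occurs in two choices.

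Place each chosen token at the exposed vertex that chose it, and each other unmatched token on its spare edge. Every $i\in I$ now has an edge $(i,t_i)$ with $t_i\in W_i$. By (M1), only $O(\rho^2q)$ points of $R_1(Q)$ have been used. Omit $O(\delta q)$ further, unused points of $R_1(Q)$ to bring the number of omitted points in $Q$ to $o_Q$. Let $V_0$ be the set of all omitted points.

Property (a) holds by construction. Each edge placed in Step 3 has an end in $R_1$ that lies on no other placed edge and no switch, so it is on no cycle. Levels increase along edges of $\mathcal M$ and are constant across switches. This proves (b).

\emph{Step 4: discrepancy.} For prescribed $J$ and $\omega$, \eqref{eq:stat} and (M1) give
\begin{equation}\label{eq:final}
\sum_{i\in J}\Big(\omega(i,t_i)-\sum_tw_i'(t)\omega(i,t)\Big)=O(\rho^2|J|+q^{0.2}).
\end{equation}
Let $X$ be a union of cells. Since $|T^*|=|T|$, for (c) we may assume $X\ne\emptyset,\Z_p$. Then $X$ is a union of at most $\partial X$ intervals in the order of the cells, and hence a disjoint union of $O(L\,\partial X)$ dyadic intervals. By Lemma \ref{lem:frac}, (W3) and the choice of the $o_Q$,
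\[
|T^*\cap X|-|T\cap X|=\sum_i\big(\one_X(t_i)-w_i'(X)\big)+O(Lq^{0.6}\,\partial X).
\]
Assign each token to one cell meeting its window. Let $E(Q,Q')$ be the left side of \eqref{eq:final} for the tokens assigned to $Q$ and for $\omega(i,t)=\one_{Q'}(t)$. Then $E(Q,Q')=O(\rho^2q)$, it vanishes unless $Q$ and $Q'$ are at distance $O(1)$, and $\sum_{Q'}E(Q,Q')=0$. Hence the sum over $i$ above equals
\[
\sum_{Q\not\su X,\ Q'\su X}E(Q,Q')-\sum_{Q\su X,\ Q'\not\su X}E(Q,Q')=O(\rho^2q\,\partial X).
\]
The same argument applies to heads, proving (c).

By Lemma \ref{lem:frac}, the sum in (d) equals $\sum_i(\kappa_s(i,t_i)-\sum_tw_i(t)\kappa_s(i,t))$. By (W3), replacing $w_i$ by $w_i'$ changes it by at most $q^{0.6}$. The carry $\kappa_s(i,t)$ is constant for $t\in W_i$ unless $W_i$ or $W_i+x_i$ lies within $O(1)$ cells of a cell with $s$-th index $0$. There are $O(qN/N_s)$ such tokens, and applying \eqref{eq:final} to them gives (d).
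\end{proof}

\end{document}
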